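\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\fd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Modular curvature for rough Weyl factors]{Modular Curvature for Rough Weyl Factors on Toric Noncommutative Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

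\begin{abstract}
In this paper, we determine how much regularity a Weyl factor $k$ on a toric noncommutative manifold needs in order to have a modular curvature. In every dimension $m\ge2$, the heat trace of $k\Delta$ has an expansion up to the coefficient $V_{2j}$ when $k$ and $k^{-1}$ are bounded and $k$ lies in the Sobolev space $H^j$. In particular, the local formula for the modular curvature holds in weak form for $k\in H^1$. Conversely, for $m\ge5$, a two-term expansion of the heat trace forces $k\in H^1$, with no continuity assumed. This converse is false for $m=2,3,4$. For continuous $k$, we prove the converse for all $j<m/2-1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A metric on a noncommutative space is implemented by an operator $P$ of Laplace type, and its curvature is read off from the small time expansion
\begin{align}\label{eq:heat}
\Tr(fe^{-tP})\sim\sum_{j\ge0}V_{2j}(f,P)\,t^{j-m/2},
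\end{align}
where $f$ is a coordinate function and $m$ is the dimension. On the noncommutative two torus, a conformal change of metric amounts to a perturbation of the flat Laplacian by a positive invertible element $k$, the Weyl factor. The density of $V_2$, called the modular curvature, was computed by Connes and Moscovici \cite{CM} and by Fathizadeh and Khalkhali \cite{FK}, following the Gauss-Bonnet theorem of Connes and Tretkoff \cite{CT}.

Liu \cite{Liu} carried this program over to the toric noncommutative manifolds $M_\Theta$ of Connes and Landi \cite{CL}. His main theorem is a local formula for the modular curvature of $P=k\Delta$ when $m$ is even and $k$ is smooth. Later work reached all dimensions \cite{IM,Liu2} and, on noncommutative tori, the higher coefficients \cite{CF,NSZ}. In all of these papers the Weyl factor is smooth. For non-smooth weights on noncommutative spaces, the results known to us concern the leading term, see \cite{MP,MSZ,Ponge}.

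It is natural to ask for which $k$ the coefficients in \eqref{eq:heat} exist. The closest earlier work is that of Smith and Zworski \cite{SZ} and Smith \cite{Smith}, who characterized the Sobolev regularity of a bounded potential $V$ by the heat trace of $\Delta+V$ on an ordinary manifold. Our situation differs in two ways:
\begin{enumerate}[(1)]
\item The Weyl factor enters the leading symbol, so all the terms of the perturbation series have the same order in $t$.
\item It does not commute with its derivatives, and the heat kernel is not positive.
\end{enumerate}

The first main result (Theorem \ref{thm:exp}) replaces smoothness by the optimal Sobolev condition. Let $m\ge2$ and $s>0$. If $k$ is positive and invertible in the von Neumann algebra $L^\infty(M_\Theta)$, $f$ is bounded, and both lie in $H^s$, then
\begin{align}\label{eq:main}
t^{m/2}\Tr(fe^{-tk\Delta})=\sum_{0\le j\le s}V_{2j}(f,k\Delta)\,t^j+o(t^s).
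\end{align}
On no $M_\Theta$, and for no $s$, can the Sobolev exponent of $k$ be lowered (Corollary \ref{cor:sharp}). For $k\in H^1$ and $w=k^{-1}$, the modular curvature is
\begin{align}\label{eq:R}
\mathcal R=(4\pi)^{-m/2}\Big[\frac16\mathcal S\,w^{m/2-1}+\frac{4-m}{2}\big(\cT_1(\Delta w)+(6-m)\cT_2(\nabla w,\nabla w)\big)w\Big].
\end{align}
Here $\mathcal S$ is the scalar curvature of $M$, the rearrangement operators $\cT_i$ are defined in \eqref{eq:T}, and the term with $\Delta w$ is understood through one integration by parts (Theorem \ref{thm:cur}). For smooth $k$ this is a form of the known formula.

The second main result (Theorem \ref{thm:conv}) is the converse. If $m\ge5$, then for every positive invertible $k\in L^\infty(M_\Theta)$,
\begin{align}\label{eq:iff}
t^{m/2}\Tr e^{-tk\Delta}=V_0+O(t)\quad\Longleftrightarrow\quad k\in H^1 .
\end{align}
Thus in these dimensions \eqref{eq:R} holds whenever the second heat coefficient exists at all. The equivalence fails for $m=2,3,4$, already on commutative tori (Theorem \ref{thm:ex}).

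One would like the same equivalence at every order $j$. We prove it for continuous $k$ when $m>2j+2$ (Corollary \ref{cor:sharp}). For merely bounded $k$ we disprove it when $m\le2j+2$, and also when $j\ge2$ and $m\ge11$ (Theorem \ref{thm:ex}). For bounded $k$ this leaves six cases, which we do not settle: $j=2$ with $7\le m\le10$, and $j=3$ with $m=9,10$.

The paper is organized as follows. Section \ref{sec:def} fixes the setting. Section \ref{sec:res} contains resolvent estimates which take the place of a pseudo differential calculus. We prove \eqref{eq:main} in section \ref{sec:heat}, \eqref{eq:R} in section \ref{sec:cur} and \eqref{eq:iff} in section \ref{sec:conv}. Section \ref{sec:ex} gives the counterexamples. The converse at higher orders is proved in the appendix.

\section{Deformation along $\T^n$}\label{sec:def}

\subsection{Bounded Weyl factors}
Let $M$ be a closed connected Riemannian manifold of dimension $m\ge2$ with an isometric action of $\T^n$. Let $\Delta\ge0$ be its Laplacian, and put $L=1+\Delta$. Fix a real skew symmetric matrix $\Theta$ and set $\chi_\Theta(r,l)=e^{\pi i\langle r,\Theta l\rangle}$. If $p_l$, $l\in\Z^n$, are the isotypical projections of $L^2(M)$ and $f_r=p_rf$, the operators
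\[
\pi^\Theta(f)=\sum_{r,l}\chi_\Theta(r,l)f_rp_l,\qquad f\in C^\infty(M),
\]
form the algebra $C^\infty(M_\Theta)$. Its norm closure is $C(M_\Theta)$ and its weak closure is $L^\infty(M_\Theta)$. Since $\pi^\Theta(f)1=f$, we say that $a\in L^\infty(M_\Theta)$ lies in $H^s$ if $a1\in H^s(M)$.

\begin{defn}
A \emph{bounded Weyl factor} is a positive invertible $k\in L^\infty(M_\Theta)$. It is \emph{continuous} if $k\in C(M_\Theta)$. We write
\[
w=k^{-1}=e^h,\qquad Z_f(t)=t^{m/2}\Tr(fe^{-tk\Delta}).
\]
We call $k$ \emph{heat regular of order $s$} if $Z_1(t)$ is a polynomial plus $O(t^s)$ as $t\to0$.
\end{defn}

The trace exists because $k\Delta$ is similar to $k^{1/2}\Delta k^{1/2}$, whose eigenvalues are comparable to those of $\Delta$.

We shall use the splitting homomorphism of Connes and Dubois-Violette \cite{CDV} in the following form. Let $(\cN,\tau_0)$ be the von Neumann algebra of the noncommutative torus with its canonical trace. It is generated by unitaries with $U_rU_l=\chi_\Theta(r,l)U_{r+l}$. Put $\mathbf U=\sum_lp_l\otimes U_l$. The map $\iota(T)=\mathbf U(T\otimes1)\mathbf U^*$ is a normal embedding of $B(L^2(M))$ in $B(L^2(M))\bar\otimes\cN$. It carries $\Tr$ to $\Tr\otimes\tau_0$, it fixes the functions of $\Delta$, and
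\[
\iota(\pi^\Theta(f))=\sum_{r,l}\chi_\Theta(r,l)f_rp_l\otimes U_{r+l}U_l^*=\sum_rf_r\otimes U_r .
\]
We drop $\iota$ and regard $L^\infty(M_\Theta)$ as a subalgebra of $\cA=L^\infty(M)\bar\otimes\cN$, with trace $\tau=\int_M\tau_0$. Smooth and continuous elements become smooth and norm continuous functions $M\to\cN$.

We write $\norm a_p=\tau(|a|^p)^{1/p}$ and $\norm a_{H^s}=\norm{L^{s/2}a}_2$. As a vector in $L^2(\cA)$, an element $a\in L^\infty(M_\Theta)$ equals $\mathbf U(a1\otimes1)$, so the two meanings of $H^s$ agree. In sections \ref{sec:def} and \ref{sec:res}, constants may depend on bounds for the operator norms of the data, including $w^{\pm1}$, but never on their derivatives.

\subsection{The scalar Laplacian}
For $0<t\le1$, put $\varrho=\dist(x,y)/\sqrt t$ and
\[
\kappa_\nu(x,y)=t^{-m/2}\varrho^{1-m}(1+\varrho)^{-\nu}.
\]
A family of operators is \emph{dominated} if it has $\cN$-valued kernels of norm at most $C_\nu\kappa_\nu$ for every $\nu$. Products of dominated families are dominated. Each factor lowers the order of the singularity by one, so a product of more than $m$ of them has a kernel which is $O(t^{-m/2}(1+\varrho)^{-\nu})$.

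We take for granted the following facts about the undeformed Laplacian. The first three come from the semiclassical functional calculus and the parametrix construction (\cite[Ch.~14]{Zw}, \cite[\S1.7]{Gil}). For the last, see \cite{Gil,LY}.
\begin{enumerate}[(S1)]
\item For $\varphi$ in a bounded subset of $C_c^\infty(\R)$, one has $|\nabla_x^i\varphi(t\Delta)(x,y)|\le Ct^{-(m+i)/2}(1+\varrho)^{-\nu}$. By dyadic decomposition, $g(t\Delta)$ and $g(tL)$ are dominated when $g$ runs over a \emph{bounded set of symbols}, meaning that $|g^{(i)}(x)|\le C_i(1+x)^{-1/2-i}$ on $[0,\infty)$.
\item Let $G_i=(t\Delta+\zeta_i)^{-1}$, with $\zeta_i$ in a compact subset of $\mathbb C\setminus(-\infty,0]$. Let $b_i$ lie in a bounded subset of $C^\infty(M)$, and let $q\ge m$. Then $t^{m/2}(G_0b_1G_1\cdots b_qG_q)(x,x)$ has a uniform asymptotic expansion in nonnegative integer powers of $t$. If near $x$ the $b_i$ are monomials of total degree $a$ in normal coordinates centered at $x$, it equals its Euclidean value up to $O(t^{1+a/2})$.
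\item On a small ball of radius $r$, in normal coordinates, the kernel of $G_0$ differs from the Euclidean one by at most $C_\nu(r+\sqrt t)\kappa_\nu$.
\item For $t\le1$, the kernel of $e^{-t\Delta}$ is bounded above and below by functions of the form $Ct^{-m/2}e^{-c\varrho^2}$. On the diagonal it equals $(4\pi t)^{-m/2}(1+t\mathcal S/6+O(t^2))$.
\end{enumerate}

\subsection{Sobolev estimates}
Fix an integer $J\ge1$ and a real $\varphi\in C_c^\infty(\R)$ equal to $1$ on $[0,1]$. From now on, for $a\in\cA$ and integers $l\ge0$, we write
\[
a_{(l)}=\varphi(4^{-l}L)a,\qquad e_l(a)=4^{-lJ}+\norm{\min(1,4^{-l}L)^Ja}_2 .
\]
By (S1), $\norm{a_{(l)}}_\infty\le C\norm a_\infty$, and $a_{(l)}\to a$ in norm if $a$ is continuous. By the spectral theorem, $e_l$ decreases in $l$ and
\begin{gather}
\norm{a-a_{(l)}}_2+4^{-lJ}\norm{a_{(l)}}_{H^{2J}}\le Ce_l(a),\label{eq:el}\\
\sum_l4^{ls}e_l(a)^2\asymp1+\norm a_{H^s}^2,\qquad0<s<2J.\label{eq:Hs}
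\end{gather}
The Gagliardo-Nirenberg and Moser estimates take the following form.

\begin{lem}\label{lem:GN}
Let $D$ be a scalar differential operator of order $i$, $0<i\le2J$. For smooth $a\in\cA$,
\begin{align}\label{eq:GN}
\norm{Da}_{4J/i}\le C(1+\norm a_{H^{2J}})^{i/2J}.
\end{align}
For smooth $a,b$, one has $\norm{ab}_{H^{2J}}\le C(1+\norm a_{H^{2J}}+\norm b_{H^{2J}})$, and $\norm{\phi(a)}_{H^{2J}}\le C(1+\norm a_{H^{2J}})$ if $a=a^*$ and $\phi\in C_c^\infty(\R)$. For $s>0$, if one of $k,w,h$ lies in $H^s$, so do the others.
\end{lem}

\begin{proof}
The case $i=2J$ of \eqref{eq:GN} is clear, so let $i<2J$. By (S1), $\norm{Da_{(l)}}_\infty\le C_02^{li}$. The subadditivity of distribution functions \cite{FaKo} and Chebyshev's inequality give
\[
\tau\big(1_{(2C_02^{li},\infty)}(|Da|)\big)\le C4^{-li}\norm{a-a_{(l)}}_{H^i}^2 .
\]
Hence
\[
\norm{Da}_{4J/i}^{4J/i}\le C+C\sum_l4^{l(2J-i)}\norm{a-a_{(l)}}_{H^i}^2\le C(1+\norm a_{H^{2J}}^2).
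\]
The next two bounds follow from \eqref{eq:GN} and H\"older's inequality, using the Leibniz rule and Duhamel's formula in $\phi(a)=\int\hat\phi(\xi)e^{i\xi a}d\xi$. Duhamel's formula also shows that $a\mapsto\phi(a)$ is Lipschitz in $L^2$. For any $a=a^*\in\cA$, comparing $\phi(a)$ with $\phi(a_{(l)})$ now gives $e_l(\phi(a))\le Ce_l(a)$. The last claim follows from \eqref{eq:Hs} with $J$ large.
\end{proof}

\section{Resolvent approximation}\label{sec:res}

\subsection{Some estimates}
The first lemma is a commutator argument of Combes-Thomas type.

\begin{lem}\label{lem:dom}
Let $G$ be dominated and $V\in\cA$. If $S=(1-GV)^{-1}$ is uniformly bounded, then $SG$ is dominated.
\end{lem}

\begin{proof}
With $X=GV$ and $q=m+1$, we have $SG=\sum_{i<2q}X^iG+X^qSX^qG$. Only the last term needs attention. Fix $y$ and let $\rho$ be multiplication by $1+\dist(\cdot,y)/\sqrt t$. By Schur's test, the iterated commutators of $\rho$ with $X$ are uniformly bounded. So are those with $S$, and hence so is $\rho^\nu S\rho^{-\nu}=\sum_i\binom\nu i\mathrm{ad}_\rho^i(S)\rho^{-i}$. The $L^2(M;\cN)$ norms of $\rho^\nu(X^qG)(\cdot,y)$ and $X^q(x,\cdot)\rho^{-\nu}$ are $O(t^{-m/4})$ and $O(t^{-m/4}(1+\varrho)^{-\nu})$ respectively. The product of the three bounds estimates the kernel at $(x,y)$.
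\end{proof}

For $|z|=1$ and $|\arg z|\le3\pi/4$, put
\[
R=(t\Delta+zw)^{-1},\qquad\text{so that}\quad Rw=(tk\Delta+z)^{-1}.
\]
The real part of $z^{-1/2}(t\Delta+zw)$ is at least $\cos(3\pi/8)w$, so $R$ is uniformly bounded. Take $G=(1+t\Delta)^{-1}$ and $V=1-zw$ in the lemma. Then $S=1+RV$ and $SG=R$, so $R$ is dominated. All estimates below are uniform in $z$.

Fix $N=2m+2$. A product of $q\ge N$ dominated operators $K_i$ and elements $a_i\in\cA$ is a product of two Hilbert-Schmidt operators. Therefore
\begin{align}\label{eq:cyc}
\Tr(a_1K_1\cdots a_qK_q)=\int_{M^q}\tau_0\big(a_1(x_1)K_1(x_1,x_2)\cdots a_q(x_q)K_q(x_q,x_1)\big)\,dx .
\end{align}
Consider the measure $t^{m/2}\prod_i\kappa_\nu(x_i,x_{i+1})\,dx$, with $x_{q+1}=x_1$ and $\nu$ large. Its one-point marginals have bounded densities. Its two-point marginals are at most $C\kappa_{\nu'}$, with $\nu'\to\infty$ as $\nu\to\infty$, because one of the two arcs between the points has more than $m$ factors. H\"older's inequality, first in $\cN$ and then for this measure, gives
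\begin{align}\label{eq:Hol}
t^{m/2}|\Tr(a_1K_1\cdots a_qK_q)|\le C\prod_i\norm{a_i}_{p_i},\qquad\sum_i1/p_i\le1 .
\end{align}
An extra factor $\dist(x_i,x_j)^a$ in the integrand improves this bound by $t^{a/2}$.

\subsection{Expansion of words}
A \emph{word} with \emph{letters} $a_i\in\cA$ is a function
\[
W(t)=t^{m/2}\Tr(a_0Ra_1R\cdots a_qR),\qquad q+1\ge N .
\]
Since
\begin{align}\label{eq:tdt}
t\partial_tR=-R+zRwR,
\end{align}
the operator $t\partial_t$ takes a word to a linear combination of words. We put
\[
\cD=t^J\partial_t^J=\prod_{0\le i<J}(t\partial_t-i).
\]
The important feature of the next estimate is that it is linear in the Sobolev norms.

\begin{prop}\label{prop:tame}
Let $w,a_1,\dots,a_q$ be smooth, and put $\Lambda=1+\norm w_{H^{2J}}+\sum_{i\ge1}\norm{a_i}_{H^{2J}}$. Then
\[
|\cD W(t)|\le Ct^J\Lambda\norm{a_0}_2\qquad\text{for all }a_0\in\cA .
\]
\end{prop}

\begin{proof}
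We have $W=\tau(a_0\rho_t)$ with $\rho_t(x)=t^{m/2}(Ra_1R\cdots a_qR)(x,x)$. We claim that, in $L^2(\cA)$, $\rho_t$ is a polynomial in $t$ of degree less than $J$ plus $O(t^J\Lambda)$.

Freeze the Weyl factor at $x$:
\begin{align}\label{eq:Rx}
R_x=(t\Delta+zw(x))^{-1}=\frac1{2\pi i}\oint(\zeta-w(x))^{-1}(t\Delta+z\zeta)^{-1}d\zeta .
\end{align}
Here and below the contour surrounds the spectrum of $w$ inside $|\arg\zeta|<\pi/8$. With $B_x=z(w(x)-w)$, the resolvent identity gives
\begin{align}\label{eq:Neu}
R=\sum_{i<2J}R_x(B_xR_x)^i+R(B_xR_x)^{2J}.
\end{align}
Thus $\rho_t(x)$ is a finite sum of terms
\begin{align}\label{eq:term}
t^{m/2}\int K_0(x,y_1)b_1(y_1)K_1(y_1,y_2)\cdots b_l(y_l)K_l(y_l,x)\,dy,
\end{align}
where each $K_i$ is $R$ or $R_x$, and each $b_i$ is $B_x$ or one of $a_1,\dots,a_q$. If some $K_i$ is $R$, then at least $2J$ of the $b_i$ are $B_x$.

It suffices to let $x$ range over a compact subset of a convex coordinate patch. Let $\chi$ be a cut-off function in the patch, equal to $1$ near that subset. Inserting $\prod\chi(y_i)$ in \eqref{eq:term} costs $O(t^\infty)$. Write $y_i=x+\eta_i$ and replace $b_i(y_i)$ by $b_i(x+\theta\eta_i)$, leaving the kernels and cut-offs unchanged. We compute the value at $\theta=1$ by Taylor's formula of order $2J$ at $\theta=0$.

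In the remainder, $b_i$ becomes $\eta_i^{\alpha_i}(\partial^{\alpha_i}b_i)(x+\theta\eta_i)$ with $\sum|\alpha_i|=2J$. The factors with $\alpha_i=0$ are bounded. For fixed $\eta$ and $\theta$, the others are translates of derivatives of $w$ or of the letters, and we estimate them in $L^{4J/|\alpha_i|}$ by \eqref{eq:GN}. The product of the kernels is bounded by a function of $\eta$ alone, whose integral against $|\eta|^{2J}$ is $O(t^{J-m/2})$. By the inequalities of H\"older and Minkowski, the remainder is $O(t^J\Lambda)$ in $L^2$.

The Taylor polynomial vanishes if some $K_i$ is $R$, because $B_x(x)=0$. Otherwise we use \eqref{eq:Rx}. Each term becomes a contour integral of a product of elements $(\zeta_i-w(x))^{-1}$ and $\partial^{\alpha_i}b_i(x)$, times a scalar kernel of the type in (S2). The product is $O(\Lambda)$ in $L^2$ by \eqref{eq:GN}, since $\sum|\alpha_i|<2J$. The scalar is uniformly a polynomial plus $O(t^J)$. This proves the claim.

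By \eqref{eq:tdt}, each $(t\partial_t)^iW$ is therefore a polynomial of degree less than $J$ plus $O(t^J\Lambda\norm{a_0}_2)$. Integration from $t$ to $2t$ shows that these polynomials are obtained from one another by applying $t\partial_t$. Hence the polynomial part of $\cD W$ is zero.
\end{proof}

\subsection{The second variation}
The special role of the exponents $m/2-1$ and $m/2$ comes from an algebraic identity. Put
\[
F(t)=t^{m/2}\Tr(Rw)^N,\qquad\Pi(x)=(x-m/2)(x+1-m/2).
\]

\begin{lem}\label{lem:var}
The second derivative of $F$ with respect to $w$ in the direction $\beta=\beta^*\in\cA$ equals $\Pi(t\partial_t)Y$, where
\[
Y=\frac{t^{m/2}}{N-1}\sum_{i=0}^{N-2}\Tr\big(\beta R(wR)^i\beta R(wR)^{N-2-i}\big).
\]
\end{lem}

\begin{proof}
Absorbing $z$ into $w$ and $\beta$ multiplies both sides by $z^N$, so we omit it. Let $\lambda=1/t$ and $G=(\Delta+\lambda w)^{-1}=tR$, and let $\delta$ denote the derivative in the direction $\beta$. Then $\partial_\lambda G=-GwG$ and $\delta G=-\lambda G\beta G$, so
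\[
\delta\Tr(Gw)^N=N\Tr\big(\beta(Gw)^{N-1}G-\lambda\beta(Gw)^NG\big)=-\frac{\Tr\,(-\partial_\lambda)^N(\lambda\beta G)}{(N-1)!}.
\]
Hence $\delta^2\Tr(Gw)^N=\Tr\,(-\partial_\lambda)^N(\lambda^2\beta G\beta G)/(N-1)!$. On the other hand,
\begin{align}\label{eq:Y}
Y=\frac{\lambda^{N-m/2}}{(N-1)!}\Tr\,(-\partial_\lambda)^{N-2}(\beta G\beta G).
\end{align}
It remains to use $\lambda^N\partial_\lambda^N\lambda^2=\lambda^2\partial_\lambda^2\lambda^N\partial_\lambda^{N-2}$, which one checks on powers of $\lambda$, and $\lambda^2\partial_\lambda^2=t\partial_t(t\partial_t+1)$.
\end{proof}

\section{Heat kernel asymptotic}\label{sec:heat}

\subsection{A telescoping estimate}
Proposition \ref{prop:tame} spends two derivatives for each power of $t$. We halve this cost by a telescoping sum, as in the Bony-Meyer linearization \cite{Meyer}. Below, $v$ is a self-adjoint element of $\cA$ or a pair of such elements, and $e_l=e_l(v)$.

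\begin{lem}\label{lem:tel}
Let $\Psi$ be a $C^2$ function on the real Banach space containing $v$. Suppose that $|\Psi(0)|\le Bt^J$ and that
\begin{enumerate}[(a)]
\item $|\Psi'(g)b|\le t^J(A\norm g_{H^{2J}}+B)\norm b_2$ for smooth $g$ with $\norm g_\infty\le\sup_l\norm{v_{(l)}}_\infty$;
\item $|\Psi''(g)(b,b)|\le\delta\norm b_2^2$ for $g$ on the segment from $v_{(l_0)}$ to $v$.
\end{enumerate}
Then, with $C$ independent of $A,B,\delta,l_0$ and $t$,
\[
|\Psi(v)|\le C\Big(A\sum_{l\le l_0}(4^lt)^Je_l^2+B(l_0+1)t^J+\delta e_{l_0}^2\Big).
\]
\end{lem}

\begin{proof}
Pass from $0$ to $v_{(l_0)}$ through $v_{(0)},v_{(1)},\dots$. By (a) and \eqref{eq:el}, the step from $v_{(l)}$ to $v_{(l+1)}$ changes $\Psi$ by at most $Ct^Je_l(A4^{lJ}e_l+B)$. The same bound holds with $l=0$ for the first step, and with $l=l_0$ for $\Psi'(v_{(l_0)})(v-v_{(l_0)})$. By (b), what remains is at most $C\delta e_{l_0}^2$.
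\end{proof}

\subsection{The expansion}

\begin{thm}\label{thm:exp}
Let $s>0$, let $k\in H^s$ be a bounded Weyl factor and let $f\in L^\infty(M_\Theta)\cap H^s$. Then
\[
Z_f(t)=\sum_{0\le j\le s}V_{2j}(f,k\Delta)\,t^j+o(t^s).
\]
The coefficients are the limits, as $l\to\infty$, of those of the smooth data $f_{(l)}$ and $\exp(-h_{(l)})$.
\end{thm}

\begin{proof}
We may assume $f=f^*$. Take $J>s$ and $v=(h,f)$, which lies in $H^s$ by Lemma \ref{lem:GN}. Put $W(t)=t^{m/2}\Tr(f(Rw)^N)$ and regard $\Psi=\cD W(t)$ as a function of $v$.

The first derivative of $W$ in a direction $b$ is a sum of words. In each of them one letter has $L^2$ norm $O(\norm b_2)$, and the others are among $1,w,f,wf$. After a cyclic permutation, Proposition \ref{prop:tame} and Lemma \ref{lem:GN} give (a) of Lemma \ref{lem:tel}. The second derivative of $\Psi$ is a sum of words in which $b$ occurs twice, so \eqref{eq:Hol} gives (b) with a constant $\delta$. Choosing $4^{-l_0-1}<t\le4^{-l_0}$, we obtain
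\[
|\cD W(t)|\le\Xi(t):=C\sum_{4^lt\le1}(4^lt)^Je_l^2+Ct^J(1+|\log t|).
\]
By \eqref{eq:Hs}, $\int_0^1t^{-s}\Xi(t)\,dt/t<\infty$.

Taylor's formula at $t=1$ reads, with universal constants $\gamma_j$,
\begin{align}\label{eq:Tay}
W(t)=\sum_{i<J}\frac{W^{(i)}(1)}{i!}(t-1)^i+\sum_{j<J}\gamma_jt^j\int_t^1r^{-j}\cD W(r)\frac{dr}r .
\end{align}
For $j\le s$, extending the integral to $0$ costs at most $Ct^s\int_0^tr^{-s}\Xi\,dr/r=o(t^s)$. For $j>s$, the whole term is at most $Ct^s\int_t^1(t/r)^{j-s}r^{-s}\Xi\,dr/r$, which is $o(t^s)$ by dominated convergence. So $W=W(t,z)$ is a polynomial of degree at most $s$ plus $o(t^s)$, uniformly in $z$.

Let $\Gamma$ consist of the arc $|\zeta|=1$, $|\arg\zeta|\le3\pi/4$, and the two outward rays from its endpoints. The holomorphic functional calculus gives
\begin{align}\label{eq:cont}
Z_f(t)=\frac{(N-1)!}{2\pi i}\int_\Gamma e^\zeta|\zeta|^{m/2-N}\,W\big(t/|\zeta|,\zeta/|\zeta|\big)\,d\zeta ,
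\end{align}
and the expansion follows.

Finally, a constant multiple of $\Xi$ serves for all the data $v_{(l)}$. For fixed $t$, their words converge to those of $v$, by \eqref{eq:Hol} and the resolvent identity. The coefficients converge by dominated convergence in \eqref{eq:Tay} and \eqref{eq:cont}.
\end{proof}

\subsection{Conformal indices}
For even $m$ and smooth $k$, one has $V_m(1,k\Delta)=V_m(1,\Delta)$ \cite{CM,Liu}. The last assertion of Theorem \ref{thm:exp} extends this.

\begin{cor}\label{cor:GB}
If $m$ is even, then $V_m(1,k\Delta)=V_m(1,\Delta)$ for every bounded Weyl factor $k\in H^{m/2}$.
\end{cor}

\section{Modular curvature}\label{sec:cur}

\subsection{The rearrangement operators}
Let $\triangle_i$ be the simplex $u_0+\dots+u_i=1$, $u_j\ge0$, with measure $du_1\cdots du_i$. For $i=1,2$ and $\Re\zeta_j>0$, set
\begin{align}\label{eq:T}
\cT_i(\zeta_0,\dots,\zeta_i)=\int_{\triangle_i}u_0u_i\,(u\cdot\zeta)^{m/2-2-i}\,du .
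\end{align}
As in \cite{Lesch}, a holomorphic function $\cT$ of $i+1$ variables acts on $i$ arguments, with $\zeta_j$ standing for $w$ in the $j$-th slot:
\[
\cT(b_1,\dots,b_i)=\oint\cT(\zeta)\,(\zeta_0-w)^{-1}b_1(\zeta_1-w)^{-1}\cdots b_i(\zeta_i-w)^{-1}\prod_j\frac{d\zeta_j}{2\pi\sqrt{-1}} .
\]
Two covector arguments are contracted with the metric.

\subsection{Integration in $\lambda$}
Let $w$ be smooth, $\lambda=1/t$ and $G=(\Delta+\lambda w)^{-1}$. Then
\begin{align}\label{eq:GNw}
(N-1)!\,(k\Delta+\lambda)^{-N}=(-\partial_\lambda)^{N-1}G\,w .
\end{align}
Insert \eqref{eq:Neu} and expand $w(y)-w(x)$ in normal coordinates at $x$. By (S2), the coefficient of relative order $t$ comes from three sources: the frozen term, the second derivatives of $w$ in one factor $B_x$, and the first derivatives in two such factors. The last two have their Euclidean values. Write each frozen resolvent as a Laplace integral, and use (S4) together with the Gaussian moments
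\[
(e^{-ru_0\Delta}y^ae^{-ru_1\Delta}y^be^{-ru_2\Delta})(0,0)=(4\pi r)^{-m/2}\,2r\,u_0u_2\,\delta^{ab},\qquad u\in\triangle_2 .
\]
The relevant part of $(-\partial_\lambda)^{N-1}G(x,x)$ is then
\begin{multline*}
\int_0^\infty(4\pi r)^{-m/2}(-\partial_\lambda)^{N-1}\Big[\frac r6\mathcal Se^{-r\lambda w}+\lambda r^2\int_{\triangle_1}u_0u_1e^{-r\lambda u\cdot\zeta}(\Delta w)\,du\\
+2\lambda^2r^3\int_{\triangle_2}u_0u_2e^{-r\lambda u\cdot\zeta}(\nabla w,\nabla w)\,du\Big]dr .
\end{multline*}
With $(a)_i=a(a+1)\cdots(a+i-1)$, we have
\[
\int_0^\infty r^{1+i-m/2}(-\partial_\lambda)^{N-1}(\lambda^ie^{-r\lambda c})\,dr=(2-\tfrac m2)_i\,c^{m/2-2-i}\,\Gamma(N+1-\tfrac m2)\lambda^{m/2-1-N}.
\]
For real $m<4$ this follows by integrating before differentiating, and in general by analytic continuation in $m$ with $N$ fixed. A term $\mathcal Rt^{1-m/2}$ in the heat kernel contributes $\mathcal R\,\Gamma(N+1-\frac m2)\lambda^{m/2-1-N}$ to \eqref{eq:GNw}. Hence, for smooth $k$, $V_2(f,k\Delta)=\tau(f\mathcal R)$ with $\mathcal R$ as in \eqref{eq:R}.

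\begin{thm}\label{thm:cur}
Let $m\ge2$, let $k=w^{-1}\in H^1$ be a bounded Weyl factor and let $f\in L^\infty(M_\Theta)\cap H^1$. Then
\begin{multline*}
(4\pi)^{m/2}V_2(f,k\Delta)=\frac16\tau(f\mathcal Sw^{m/2-1})+\frac{4-m}2\tau\big(\nabla(\cT_1(wf))\cdot\nabla w\big)\\
+\frac{(4-m)(6-m)}2\tau\big(wf\,\cT_2(\nabla w,\nabla w)\big).
\end{multline*}
\end{thm}

\begin{proof}
For smooth data, this follows from \eqref{eq:R}, the symmetry of $\cT_1$ and integration by parts. In general, $h_{(l)}\to h$ and $f_{(l)}\to f$ in $H^1$, with bounded operator norms. A bounded sequence in $\cA$ which converges in $L^2$ converges strongly as a left or right multiplier on $L^2(\cA)$. Hence this mode of convergence is preserved by products, exponentials and resolvents, and the right hand side passes to the limit. The left hand side does so by Theorem \ref{thm:exp}.
\end{proof}

\subsection{Comparison with \cite{Liu}}
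Substituting $\nabla w=-w(\nabla k)w$ in \eqref{eq:R} produces the modular curvature functions $\mathcal K$ and $\mathcal G$, which multiply $\nabla^2k$ and $\nabla k\nabla k$ in \cite{Liu}. Both vanish for $m=4$, as found there. For $m=6$ we get $\mathcal K(s)=-1/(6s^2)$, again as in \cite{Liu}, and $\mathcal G(s,t)=1/(3s^3t^2)$, whose sign is opposite to the one in the preprint. The sign can be checked in the commutative case with $m=2$. There \eqref{eq:R} reduces to the classical $(\mathcal S+\Delta\log w)/24\pi$, which forces $\mathcal G(1,1)=-\mathcal K(1)$.

\section{Necessity of the Sobolev condition}\label{sec:conv}

In this section $z=1$, so that
\[
F(t)=t^{m/2}\Tr(1+tk\Delta)^{-N}=\frac1{\Gamma(N)}\int_0^\infty r^{N-m/2}e^{-r}Z_1(tr)\frac{dr}r .
\]
If $k$ is heat regular of order $s$, it follows that
\begin{align}\label{eq:Freg}
F=(\text{a polynomial of degree}<s)+\rho,\qquad(t\partial_t)^i\rho=O(t^s)\quad\text{for all }i\ge0 .
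\end{align}

\subsection{A trace inequality}
We need a remainder term in the Araki-Lieb-Thirring inequality \cite{Araki}. It comes out of the proof of that inequality by complex interpolation, for which see \cite{SBT}. We write $\norm\cdot_{S_q}$ for the Schatten norms.

\begin{lem}\label{lem:ALT}
Let $p>1$, and let $A,B$ be bounded positive injective operators with $A^p$ of trace class. Then
\[
\Tr(A^pB^p)-\Tr(B^{1/2}AB^{1/2})^p\ge\tfrac12\min(p-1,1)\,\norm{[A^{p/2},B^{p/2}]}_{S_2}^2 .
\]
\end{lem}

\begin{proof}
The Schatten norms of $X(\zeta)=A^{p\zeta/2}B^{p\zeta/2}$ depend only on $\Re\zeta$. Put $T_q=\norm{X(1/q)}_{S_{2q}}^{2q}$. The left hand side is $T_1-T_p$, and expanding the square gives $T_1-T_2=\frac12\norm{[A^{p/2},B^{p/2}]}_{S_2}^2$. For $p\ge2$, the three lines theorem on $0\le\Re\zeta\le\frac12$ gives $T_p\le T_2$. For $p<2$, the same theorem on $\frac12\le\Re\zeta\le1$ gives $T_p\le T_1^{2-p}T_2^{p-1}\le(2-p)T_1+(p-1)T_2$.
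\end{proof}

We would like to take $A=L^{-1}$, $B=w$ and $p=m/2-1$, for which the commutator norm controls $\norm{\nabla w}_2$. Both traces then diverge. The next lemma allows us to insert a cut-off.

\subsection{Comparison with a frozen Weyl factor}
Put $\omega(t)=\langle w,\min(1,tL)w\rangle$. Then
\begin{align}\label{eq:Poin}
\iint\kappa_4(x,y)\norm{w(x)-w(y)}_{L^2(\cN)}^2\,dx\,dy\le C\omega(t).
\end{align}
Indeed, split $w=w'+w''$ spectrally at $tL=1$. The high frequency part contributes $O(\norm{w''}_2^2)$. For $w'$, integrate $\nabla w'$ along geodesics and use the invariance of the Liouville measure; this gives $O(t\norm{\nabla w'}_2^2)$.

For $G=g(tL)$, put $R^G=(1-G(1-w))^{-1}G$. Define $R^G_x$ and $R^G_\zeta$ by replacing $w$ with $w(x)$ and with a scalar $\zeta$. Set
\[
\fd(G)=\int_M\tau_0\big((R_x^Gw(x))^N(x,x)\big)\,dx-\Tr(R^Gw)^N .
\]

\begin{lem}\label{lem:def}
There is $c_0>0$ with the following property. Let $g$ run over a bounded set of complex symbols, each within uniform distance $c_0$ of a function with values in $(0,1]$. Then $|\fd(G)|\le Ct^{-m/2}\omega(t)$.
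\end{lem}

\begin{proof}
If $0<g\le1$, then $R^G=(G^{-1}-1+w)^{-1}$ is uniformly bounded, and so is $(1-G(1-w))^{-1}=1+R^G(1-w)$. This persists under small perturbations of $g$. It also holds with $w$ replaced by $w(x)$, or by $\zeta$ on the contour. By Lemma \ref{lem:dom}, all three resolvents are dominated. By \eqref{eq:Hol}, we may replace $w$ by the smooth element $e^{-\delta\Delta}w$ and let $\delta\to0$, since this preserves the spectral bounds and does not increase $\omega$.

Expand $(R^Gw)^N(x,x)$ in $w-w(x)$ by the resolvent identity. The term of order zero cancels in $\fd(G)$. The terms with two factors $w-w(x)$ are $O(t^{-m/2}\omega(t))$, by \eqref{eq:Poin} and the bound on two-point marginals. Since $\tau_0$ is a trace, each linear term is a multiple of
\[
\iint\tau_0\big(\Phi(x,y;w(x))(w(y)-w(x))\big)\,dx\,dy,\qquad\Phi(x,y;\zeta)=\zeta^c\,(R_\zeta^G)^a(x,y)\,(R_\zeta^G)^b(y,x),
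\]
with $a,b\ge1$ and $a+b\ge N$. The kernel $t^{m/2}\Phi$ is dominated. It is symmetric in $x$ and $y$, because functions of $\Delta$ have symmetric kernels. We may therefore replace $\Phi(x,y;w(x))$ by $\frac12(\Phi(x,y;w(x))-\Phi(x,y;w(y)))$. By Cauchy's formula, the $L^2(\cN)$ norm of this difference is at most $Ct^{-m/2}\kappa_4\norm{w(x)-w(y)}_{L^2(\cN)}$, and \eqref{eq:Poin} applies again.
\end{proof}

\subsection{The second heat coefficient}

\begin{thm}\label{thm:conv}
If $m\ge5$, a bounded Weyl factor is heat regular of order $1$ if and only if it lies in $H^1$. If $m=3$ or $4$, heat regularity of order $1$ implies $k\in H^\sigma$ for all $\sigma<m/2-1$.
\end{thm}

\begin{proof}
Sufficiency is contained in Theorem \ref{thm:exp}. Assume that $k$ is heat regular of order $1$. Fix $p_0>1$, with $p_0=3/2$ if $m\ge5$. Let $0\le\sigma<1$ be such that $p=m/2-\sigma\ge p_0$. For $0<\eps<1$ put
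\[
L_\eps=L+\eps^{m-1}L^m,\qquad D_\eps=\Tr(L_\eps^{-p}w^p)-\Tr(w^{1/2}L_\eps^{-1}w^{1/2})^p .
\]
Both traces are finite. The constants below do not depend on $\sigma$ or $\eps$.

\emph{Upper bound.} For $t>0$ define $\vartheta\in(0,1)$ by $\vartheta/(1-\vartheta)=(\eps/t)^{m-1}$, and put $\lambda=1/(t(1-\vartheta))$. Then
\[
(1+L_\eps/\lambda)^{-1}=g_\vartheta(tL),\qquad g_\vartheta(x)=(1+(1-\vartheta)x+\vartheta x^m)^{-1}.
\]
The $g_\vartheta$, $0\le\vartheta\le1$, form a bounded set of symbols. Write $\fd_\eps(t)=\fd(g_\vartheta(tL))$ and $\fd_0(t)=\fd(g_0(tL))$. For $G=g_\vartheta(tL)$ we have $R^Gw=(1+kL_\eps/\lambda)^{-1}$, so Euler's beta integral gives
\begin{align}\label{eq:beta}
B(p,N-p)D_\eps=\int_0^\infty\lambda^{-p}\fd_\eps\frac{d\lambda}\lambda=\int_0^\infty t^p(1-\vartheta)^p(1+(m-1)\vartheta)\,\fd_\eps(t)\frac{dt}t .
\end{align}
The range $t\ge1$ contributes $O(1)$, because there $\lambda\le2$ and $\fd_\eps=O(\lambda^N)$. For $t\le\eps$ we use Lemma \ref{lem:def} and $(1-\vartheta)^p\le t/\eps$.

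Let $\eps\le t\le1$. We have $g_\vartheta-g_0=\vartheta(x-x^m)g_\vartheta\cdot g_0$. The $i$-th derivative of $\vartheta(x-x^m)g_\vartheta$, multiplied by $(1+x)^i$, is at most
\[
C\min\big(1,\vartheta(1+x)^{m-1}\big)\le C(\eps/t)^{1/2}(1+x)^{1/2}.
\]
So Lemma \ref{lem:def} applies to $g_0+\theta(g_\vartheta-g_0)$ for complex $|\theta|\le c(t/\eps)^{1/2}$, and $\fd$ is holomorphic in $\theta$. If this disc contains $\theta=1$, the Schwarz lemma gives
\[
|\fd_\eps(t)-\fd_0(t)|\le C(\eps/t)^{1/2}t^{-m/2}\omega(t).
\]
Otherwise the same bound follows directly from Lemma \ref{lem:def}.

The eigenvalues of $kL$ and $k\Delta$ differ by at most $\norm k_\infty$. Hence $t^{m/2}\fd_0(t)$ is a constant plus $O(t)$, by \eqref{eq:Freg} and (S2). The constant is zero by Lemma \ref{lem:def}, since $\omega(t)\to0$. Altogether, \eqref{eq:beta} yields
\begin{align}\label{eq:up}
D_\eps\le\frac C{1-\sigma}+C\int_0^1\min(\eps/t,t/\eps)^{1/2}\,t^{-\sigma}\omega(t)\frac{dt}t .
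\end{align}

\emph{Lower bound.} Let $a(\mu)=(\mu+\eps^{m-1}\mu^m)^{-p/2}$. Since $w$ is a holomorphic function of $w^{p/2}$, Lemma \ref{lem:ALT} gives $D_\eps\ge c\norm{[a(L),w]}_{S_2}^2$. For $0<x<y$, Minkowski's inequality gives
\[
\Big(\int_\eps^1t^p|e^{-tx}-e^{-ty}|^2\frac{dt}t\Big)^{1/2}\le C\int_x^y\mu^{-1-p/2}e^{-\eps\mu/2}d\mu\le C(a(x)-a(y)),
\]
where we used $-a'\ge pa/(2\mu)$. Writing $w$ as a matrix in an eigenbasis of $L$, we conclude that
\[
D_\eps\ge c\int_\eps^1t^p\norm{[e^{-tL},w]}_{S_2}^2\frac{dt}t .
\]
By (S4), $e^{-tL}(x,y)^2\ge ct^{-m/2}e^{-c't\Delta}(x,y)$ for small $c'>0$. Thus
\begin{align*}
\norm{[e^{-tL},w]}_{S_2}^2&=\iint e^{-tL}(x,y)^2\norm{w(x)-w(y)}_{L^2(\cN)}^2\,dx\,dy\\
&\ge ct^{-m/2}\langle w,(1-e^{-c't\Delta})w\rangle\ge t^{-m/2}(c\,\omega(t)-Ct).
\end{align*}
Combining this with \eqref{eq:up}, we get
\begin{align}\label{eq:key}
\int_\eps^1t^{-\sigma}\omega(t)\frac{dt}t\le\frac C{1-\sigma}+C\int_0^1\min(\eps/t,t/\eps)^{1/2}\,t^{-\sigma}\omega(t)\frac{dt}t .
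\end{align}

\emph{Removal of the cut-off.} Let $I(\sigma)=\int_0^1t^{-\sigma}\omega\,dt/t$, which is finite for $\sigma<0$. For $0<\eta\le1/4$ and $0<\delta<1$, integrate \eqref{eq:key} against the probability measure $\eta(\eps/\delta)^\eta d\eps/\eps$ on $(0,\delta)$. The result is
\[
I_\delta\le\frac C{1-\sigma}+C\eta I_\delta,\qquad I_\delta=\int_0^1\min(1,t/\delta)^\eta\,t^{-\sigma}\omega(t)\frac{dt}t .
\]
Fix $\eta$ with $C\eta\le1/2$. If $I(\sigma-\eta)$ is finite, so is $I_\delta$. We can then absorb the last term and let $\delta\to0$, which gives $I(\sigma)\le2C/(1-\sigma)$. After finitely many steps, this holds for all admissible $\sigma$.

The spectral theorem gives $I(\sigma)\ge\norm w_{H^\sigma}^2/(1-\sigma)$, so $\norm w_{H^\sigma}^2\le2C$. For $m\ge5$ we let $\sigma\to1$, and for $m=3,4$ we take $p_0$ close to $1$. Lemma \ref{lem:GN} transfers the conclusion to $k$.
\end{proof}

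\subsection{Higher heat coefficients}
The following result is proved in appendix \ref{app}.

\begin{thm}\label{thm:high}
Let $0<s_0<s$, and suppose that $[s_0,s]$ contains neither $m/2-1$ nor $m/2$. Let $k\in H^{s_0}$ be a continuous Weyl factor which is heat regular of order $s$. Then $k\in H^\sigma$ for all $\sigma<s$. If $s$ is an integer, then $k\in H^s$.
\end{thm}

\begin{cor}\label{cor:sharp}\mbox{}
\begin{enumerate}[(1)]
\item Let $j\ge1$ and $m>2j+2$. A continuous Weyl factor is heat regular of order $j$ if and only if it lies in $H^j$.
\item On every $M_\Theta$, and for all $0<\sigma<s$, some continuous Weyl factor in $H^\sigma$ is not heat regular of order $s$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), combine Theorems \ref{thm:exp} and \ref{thm:conv}, and for $j\ge2$ Theorem \ref{thm:high} with $s_0=1$.

For (2), choose $\sigma<s_0<s_1<s_2<s$ so that $[s_0,s_2]$ avoids $m/2-1$ and $m/2$. By Theorem \ref{thm:high}, it suffices to find a self-adjoint $h\in C(M_\Theta)\cap H^{s_0}$ outside $H^{s_1}$. If there were none, the closed graph theorem would give $\norm a_{H^{s_1}}\le C(\norm a_\infty+\norm a_{H^{s_0}})$. Let $u$ be a nonconstant smooth invariant function of modulus one, or a nontrivial character if the action is transitive. The elements $a=\pi^\Theta(u^l)$ are unitary and have $H^{s_i}$ norms comparable to $l^{s_i}$, which is a contradiction.
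\end{proof}

\section{Conical Weyl factors}\label{sec:ex}

Let $\Theta=0$ and let $M=\T^d\times\T^{m-d}$ be flat. We call a function of $x'\in\T^d$ \emph{conical} if it is smooth away from $0$ and homogeneous of degree zero near $0$. Unless it is constant near $0$, it lies in $H^\sigma$ exactly for $\sigma<d/2$.

\begin{lem}\label{lem:cone}
Let $w$ be conical. Every word with conical letters has a complete expansion
\[
\sum_{j\ge0}a_jt^j+t^{d/2}(A+B\log t),
\]
uniformly in $z$ and in bounded families of data, and $B=0$ if $d$ is odd. The same is true of $Z_f$ for conical $f$. In that case, for even $d$, $B=-\frac12\int_{S^{d-1}}fv_d$, where $v_d$ is the local density of $V_d$ for the homogeneous extension of $w$.
\end{lem}

\begin{proof}
Lift the data to $\R^m$, where the proof of Lemma \ref{lem:dom} is unchanged. By the resolvent identity and domination, the normalized diagonal kernel $\rho_t(x')$ of the word changes by $O(t^\infty)$ if the data are modified outside a fixed neighborhood of $x'$. Away from $0$, it therefore has the usual expansion in integer powers of $t$.

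On a small ball $|x'|<r$ we may use exactly homogeneous data. Scaling then gives $\rho_t(x')=\rho_1(x'/\sqrt t)$. The function $\rho_1$ is bounded, and the usual expansion on the unit sphere says that $\rho_1(y)\sim\sum_j|y|^{-2j}\rho^{(j)}(y/|y|)$ at infinity. The ball contributes $t^{d/2}\int_{|y|<r/\sqrt t}\rho_1\,dy$. This has the stated form, and a logarithm arises only from the term $2j=d$. By \eqref{eq:cont}, the same argument applies to the heat kernel.
\end{proof}

\begin{thm}\label{thm:ex}
Suppose that $d=m$, or that $d=m-2\ge1$, or that $d=4$ and $m\ge11$. Then there is a bounded Weyl factor on $\T^m$ which is heat regular of every order and does not lie in $H^{d/2}$.

In particular, for bounded Weyl factors, heat regularity of order $j\ge1$ does not imply $k\in H^j$ if $m\le2j+2$, or if $j\ge2$ and $m\ge11$.
\end{thm}

\begin{proof}
In the first two cases, take any conical $w$ which is not constant near $0$. Apply Taylor's formula to $F$ along $w_\alpha=1+\alpha(w-1)$. The value and the first derivative at $\alpha=0$ are constants up to $O(t^\infty)$. By Lemma \ref{lem:var}, the remainder is $\Pi(t\partial_t)\int_0^1(1-\alpha)Y_\alpha\,d\alpha$. Expansions of words can be differentiated term by term, by \eqref{eq:tdt}. Since $\Pi(d/2)=0$, the operator $\Pi(t\partial_t)$ maps $t^{d/2}(A+B\log t)$ to $B\Pi'(d/2)t^{d/2}$, which vanishes for odd $d$. So $F$ has a complete expansion in integer powers of $t$. By \eqref{eq:cont}, so does $Z_1$.

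Now let $d=4$ and $p=m/2-2>3$. By Lemma \ref{lem:cone}, we need a nonconstant profile on $S^3$ with $\int_{S^3}v_4=0$. We use the Wigner-Kirkwood expansion \cite[Ch.~4]{BB}, whose coefficients do not depend on the dimension: for smooth $V$, the coefficient of $r^2$ in $(4\pi r)^{m/2}\Tr e^{-(r\Delta+V)}$ is
\[
\frac1{1440}\int e^{-V}\big(12(\Delta V)^2+8|\nabla V|^2\Delta V+|\nabla V|^4\big).
\]
The trace of \eqref{eq:GNw} equals $\int_0^\infty(-\partial_\lambda)^N\Tr e^{-r(\Delta+\lambda w)}\,dr/r$. Put $V=r\lambda w$ and integrate as in section \ref{sec:cur}. A term with $i$ differentiated factors acquires the weight $(-p)_iw^{p-i}$. Hence, for smooth $w$,
\[
V_4(1,k\Delta)=\frac{p(p-1)}{1440(4\pi)^{m/2}}\int E,\qquad E=w^p\big(12X_2^2+8(p-2)X_1X_2+(p-2)(p-3)X_1^2\big),
\]
where $X_1=|\nabla w|^2/w^2$ and $X_2=-\Delta w/w$.

Apply this to a conical $w$ which has been smoothed in $|x'|<\delta$ by rescaling one fixed smoothing. Comparing the coefficients of $\log\delta$ shows that $\int_{S^3}v_4$ is a positive multiple of $\int_{S^3}E$. Let $\sin\theta=x_1/|x'|$ and take the profile
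\[
w=(\eps^2+\sin^2\theta)^{3/(2p)} .
\]
For large $\eps$ the term $12X_2^2$ dominates, and $\int_{S^3}E>0$. For small $\eps$, $E=O((\eps+|\theta|)^{-1})$. In the range $\eps\ll|\theta|\ll1$ we have $X_1\sim(3/p)^2\theta^{-2}$ and $X_2\sim(1-p/3)X_1$, so that
\[
E\sim-\tfrac13(3/p)^4(p-3)(p+2)\,|\theta|^{-1}.
\]
Thus $\int_{S^3}E\to-\infty$ as $\eps\to0$, and the integral vanishes for some $\eps>0$.
\end{proof}

\begin{rem}
For $m=d=2$, these examples also show that Corollary \ref{cor:GB} fails just below $H^1$. With $k_\alpha=e^{-\alpha h}$, one has $\partial_\alpha\Tr e^{-tk_\alpha\Delta}=-t\partial_t\Tr(he^{-tk_\alpha\Delta})$ and $v_2=\alpha\Delta h/24\pi$. By Lemma \ref{lem:cone}, the constant term of $\Tr e^{-tk\Delta}$ is $\frac1{96\pi}\int_{S^1}h'(\theta)^2d\theta$, which is positive.
\end{rem}

\appendix
\section{Proof of Theorem \ref{thm:high}}\label{app}

We compare $\cD F$ with a definite quadratic form. Fix $J>s$ and $z=1$, and put $e_l=e_l(h)$. Let $\sigma\in(s_0,s)$, or let $\sigma=s$ if $s$ is an integer.

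\subsection{A slowly varying weight}
For $0<\eps<1$ put
\[
\psi(t)=t^{-\sigma}\big(1+(\eps/t)^\eta\big)^{-(\sigma-s_0)/\eta}.
\]
The exponent $\gamma=-t\psi'/\psi$ takes values in $[s_0,\sigma]$, and $t\gamma'=O(\eta)$. Therefore $\Pi(-t\partial_t)\psi=(\Pi(\gamma)+O(\eta))\psi$. Since $\Pi$ has no zero in $[s_0,s]$, we can fix $\eta$ and a sign such that
\begin{align}\label{eq:sign}
\pm\Pi(-t\partial_t)\psi\ge c\,\psi .
\end{align}
The sum $X=\sum_l\psi(4^{-l})e_l^2$ is finite, because $h\in H^{s_0}$. We shall bound it independently of $\eps$. Letting $\eps\to0$ then gives $h\in H^\sigma$ by \eqref{eq:Hs}.

The hypothesis on the heat trace enters through the bound
\begin{align}\label{eq:A1}
\Big|\int_0^1\psi\,\cD F\,\frac{dt}t\Big|\le C .
\end{align}
For $\sigma<s$, this is immediate from \eqref{eq:Freg}. For an integer $\sigma=s$, write $\cD F=(t\partial_t-s)\tilde\rho$ with $\tilde\rho=O(t^s)$. The integral equals $\int t^s\psi\,d(t^{-s}\tilde\rho)$. Integration by parts bounds it, since $t^s\psi$ is monotone with values in $[0,1]$.

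\subsection{The quadratic form}
For small $r$, choose a smooth partition of unity $\sum\chi_i^2=1$ subordinate to balls $B_i=B(x_i,r)$, with overlap bounded independently of $r$. Only constants marked with $r$ depend on this choice. Identify $B_i$ with a Euclidean ball by normal coordinates.

For $b=b^*\in\cA$, let $Y_i$ be the function $Y$ of Lemma \ref{lem:var}, formed on $\R^m$ with the constant $w(x_i)$ and with $\beta=\exp'(h(x_i))(\chi_ib)$. Define
\[
Q_t(b)=\tfrac12\sum_i\cD\,\Pi(t\partial_t)Y_i .
\]
Let $\mu_i(d\xi,da,da')$ be the spectral measure of $\chi_ib\in L^2(\R^m;L^2(\cN))$ with respect to $-\sqrt{-1}\,\nabla$ and to left and right multiplication by $w(x_i)$. In this representation, $\exp'(h(x_i))$ is multiplication by $\ell=\int_0^1a^u(a')^{1-u}du$. Writing the resolvents in \eqref{eq:Y} as Laplace integrals, we find $Y_i=\int y(t|\xi|^2)\,d\mu_i$, where
\[
y(x)=\frac{\Gamma(N-m/2)\,\ell^2}{(4\pi)^{m/2}(N-1)!}\int_0^1c_u^{N-2}\big(c_u+u(1-u)x\big)^{m/2-N}du,\qquad c_u=ua+(1-u)a'.
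\]
The function $\tilde y=(-x)^Jy^{(J)}$ is positive, and
\begin{align}\label{eq:yb}
|(x\partial_x)^q\tilde y(x)|\le C_q\min(1,x^J),\qquad q\ge0 .
\end{align}

Take $b=h$. For fixed $\xi$, integrate by parts to move $\Pi(t\partial_t)$ onto $\psi$. By \eqref{eq:yb}, the boundary terms vanish at $t=0$ and are bounded at $t=1$. Using \eqref{eq:sign} and keeping only the range $\frac12\le t|\xi|^2\le1$, we get
\[
\Big|\int_0^1\psi\,Q_t(h)\frac{dt}t\Big|\ge c\sum_i\int_{|\xi|\ge1}\psi(|\xi|^{-2})\,d\mu_i-C .
\]
To compare this with $X$, let $g_i$ be the truncation of $\chi_ih$ to $1+|\xi|^2\le4^l$, and approximate $h$ by $\sum\chi_ig_i$. The Leibniz rule and interpolation give
\begin{align}\label{eq:Leib}
\norm{\chi_ig}_{H^{2J}}\le C\norm g_{H^{2J}(B_i)}+C_r\norm g_{L^2(B_i)} .
\end{align}
By bounded overlap, it follows that
\[
e_l^2\le C\sum_i\int\min\big(1,4^{-l}(1+|\xi|^2)\big)^{2J}d\mu_i+C_r4^{-2lJ}.
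\]
Since $0<s_0\le\gamma<J$, we have $\sum_l\psi(4^{-l})\min(1,4^{-l}x)^{2J}\le C\psi(1/x)$ for $x\ge1$. Hence, with $c_1>0$ independent of $r$ and $\eps$,
\begin{align}\label{eq:A2}
\Big|\int_0^1\psi\,Q_t(h)\frac{dt}t\Big|\ge c_1X-C_r .
\end{align}

\subsection{The error term}
Regard $\Psi=\cD F(t)-Q_t$ as a function of the logarithm of $w$, keeping the constants $w(x_i)$ in $Q_t$ fixed. By Proposition \ref{prop:tame}, \eqref{eq:yb} and \eqref{eq:Leib}, we have $\Psi(0)=O(t^J)$, and (a) of Lemma \ref{lem:tel} holds with $A=C$ and $B=C_r$.

Let $o_r$ be $r$ plus the largest oscillation of $h$ on a ball of radius $2r$. Since $h$ is continuous, $o_r\to0$ as $r\to0$. We claim that
\begin{align}\label{eq:Hess}
|\Psi''(g)(b,b)|\le(Co_r+C_r\sqrt t)\norm b_2^2\qquad\text{if }\norm{g-h}_\infty\le r .
\end{align}

By Lemma \ref{lem:var} and the chain rule, $(\cD F)''(g)(b,b)=\cD\,\Pi(t\partial_t)Y+\cD Y'$. Here $Y$ is formed with $\beta=\exp'(g)b$, and $Y'$ is the first variation of $F$ in the direction $\exp''(g)(b,b)$. By \eqref{eq:tdt}, this is a fixed linear combination of words. Write them as integrals \eqref{eq:cyc}, in which $b$ is evaluated at two points $x,y$, possibly equal.

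Inserting $\sum_i\chi_i(x)\chi_i(y)=1+O_r(\dist(x,y))$ costs $C_r\sqrt t\norm b_2^2$, and produces the sum over $i$ of the same words formed with $\chi_ib$. At the same cost, we may restrict all the variables in the $i$-th summand to $B_i$. There we make three replacements:
\begin{enumerate}[(i)]
\item $g$ by $h(x_i)$ in the letters;
\item the volume by Lebesgue measure;
\item the kernel of $R$ by that of $R_{x_i}$, and then by the Euclidean kernel.
\end{enumerate}
By the resolvent identity, \eqref{eq:Rx} and (S3), step (iii) changes the kernel on $B_i\times B_i$ by at most $(Co_r+C_r\sqrt t)\kappa_\nu$. By \eqref{eq:Hol}, the three steps together cost $(Co_r+C_r\sqrt t)\norm{\chi_ib}_2^2$. After extending the integrals to $\R^m$, we are left with the Euclidean expression. In it $Y'$ is independent of $t$ by scaling, so $\cD Y'=0$, and the remaining terms add up to $2Q_t(b)$. This proves \eqref{eq:Hess}.

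Fix an integer $D$, and for small $t$ choose $l_0$ with $4^{-D-1}<4^{l_0}t\le4^{-D}$. Once $t\le t_0(r,D)$, we have $\norm{h_{(l_0)}-h}_\infty\le r$, and (b) of Lemma \ref{lem:tel} holds with $\delta=Co_r$. For $t\ge t_0$, $\Psi(h)$ is bounded. Integrating the conclusion of the lemma against $\psi$ and using $\gamma\le s$, we obtain
\[
\int_0^1\psi\,|\cD F-Q_t(h)|\frac{dt}t\le C\big(4^{-D(J-s)}+o_r4^{Ds}\big)X+C_{r,D}.
\]
Choose first $D$ and then $r$ so that the coefficient of $X$ is at most $c_1/2$. Together with \eqref{eq:A1} and \eqref{eq:A2}, this bounds $X$ independently of $\eps$, and Theorem \ref{thm:high} follows. \qed

\begin{thebibliography}{99}
\bibitem{Araki} H. Araki, On an inequality of Lieb and Thirring, \emph{Lett. Math. Phys.} 19 (1990).
\bibitem{BB} M. Brack and R. K. Bhaduri, \emph{Semiclassical Physics}, Addison-Wesley, 1997.
\bibitem{CDV} A. Connes and M. Dubois-Violette, Noncommutative finite-dimensional manifolds I, \emph{Comm. Math. Phys.} 230 (2002).
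\bibitem{CF} A. Connes and F. Fathizadeh, The term $a_4$ in the heat kernel expansion of noncommutative tori, arXiv:1611.09815.
\bibitem{CL} A. Connes and G. Landi, Noncommutative manifolds, the instanton algebra and isospectral deformations, \emph{Comm. Math. Phys.} 221 (2001).
\bibitem{CM} A. Connes and H. Moscovici, Modular curvature for noncommutative two-tori, \emph{J. Amer. Math. Soc.} 27 (2014).
\bibitem{CT} A. Connes and P. Tretkoff, The Gauss-Bonnet theorem for the noncommutative two torus, in \emph{Noncommutative Geometry, Arithmetic, and Related Topics}, Johns Hopkins Univ. Press, 2011.
\bibitem{FaKo} T. Fack and H. Kosaki, Generalized $s$-numbers of $\tau$-measurable operators, \emph{Pacific J. Math.} 123 (1986).
\bibitem{FK} F. Fathizadeh and M. Khalkhali, Scalar curvature for the noncommutative two torus, \emph{J. Noncommut. Geom.} 7 (2013).
\bibitem{Gil} P. B. Gilkey, \emph{Invariance Theory, the Heat Equation, and the Atiyah-Singer Index Theorem}, 2nd ed., CRC Press, 1995.
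\bibitem{IM} B. Iochum and T. Masson, Heat asymptotics for nonminimal Laplace type operators and application to noncommutative tori, arXiv:1707.09657.
\bibitem{Lesch} M. Lesch, Divided differences in noncommutative geometry: rearrangement lemma, functional calculus and expansional formula, arXiv:1405.0863.
\bibitem{LY} P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, \emph{Acta Math.} 156 (1986).
\bibitem{Liu} Y. Liu, Modular curvature for toric noncommutative manifolds, arXiv:1510.04668.
\bibitem{Liu2} Y. Liu, Hypergeometric function and modular curvature I, II, arXiv:1810.09939, arXiv:1811.07967.
\bibitem{MP} E. McDonald and R. Ponge, Dixmier trace formulas and negative eigenvalues of Schr\"odinger operators on curved noncommutative tori, arXiv:2103.16869.
\bibitem{MSZ} E. McDonald, F. Sukochev and D. Zanin, Semiclassical Weyl law and exact spectral asymptotics in noncommutative geometry, arXiv:2106.02235.
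\bibitem{Meyer} Y. Meyer, Remarques sur un th\'eor\`eme de J.-M. Bony, \emph{Rend. Circ. Mat. Palermo} (2), Suppl. 1 (1981).
\bibitem{NSZ} T. van Nuland, F. Sukochev and D. Zanin, Local invariants of conformally deformed non-commutative tori II: multiple operator integrals, arXiv:2303.04686.
\bibitem{Ponge} R. Ponge, Noncommutative geometry, spectral asymptotics, and semiclassical analysis, I. Main results, arXiv:2604.15008.
\bibitem{Smith} H. F. Smith, On the trace of Schr\"odinger heat kernels and regularity of potentials, arXiv:1809.05614.
\bibitem{SZ} H. F. Smith and M. Zworski, Heat traces and existence of scattering resonances for bounded potentials, arXiv:1411.5420.
\bibitem{SBT} D. Sutter, M. Berta and M. Tomamichel, Multivariate trace inequalities, \emph{Comm. Math. Phys.} 352 (2017).
\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis}, Grad. Stud. Math. 138, Amer. Math. Soc., 2012.
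\end{thebibliography}

\end{document}
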